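\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\TwoVect}{\mathbf{2Vect}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{\textbf{A Short Proof that Geometric and Algebraic Orbifoldization Agree}}
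\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a finite group and $Z$ a 3-2-1-dimensional $G$-equivariant topological field theory. Schweigert and Woike proved that the circle category of $Z$ is $G$-ribbon, and that its orbifold category is the ribbon category which the orbifold theory $Z/G$ assigns to the circle. We give a short proof of this theorem, including the existence of $Z/G$. The functors of the orbifold theory are limits, and we work only with their projections. These projections are the monoidal structure of the comparison functor, and all its axioms are instances of one identity. The comparison uses no duals, so the rigidity of the equivariant category can be deduced from it afterwards.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

An equivariant topological field theory in the sense of Turaev \cite{Tur} is defined on bordisms which carry a principal bundle for a finite group $G$. Summing over the bundles turns such a theory $Z$ into an ordinary one, its \emph{orbifold theory} $Z/G$. There is also an algebraic operation of the same name: the equivariant objects of a $G$-ribbon category $\cC$ form a ribbon category $\cC/G$, the \emph{orbifold category} or equivariantization \cite{Kir}. The main result of Schweigert and Woike \cite[Theorem~4.17]{SW}, see also \cite{Woi}, identifies the two operations.

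\medskip\noindent\textbf{Theorem~\ref{thm:main}.} {\itshape
The circle category $\cC^Z$ of a 3-2-1-dimensional $G$-equivariant topological field theory $Z$ is a finitely semisimple $G$-ribbon category, and there is an equivalence of finitely semisimple ribbon categories
\[
(Z/G)(\Sone)\simeq \cC^Z/G
\]
which is natural in $Z$. Thus the square
\[
\begin{tikzcd}[column sep=large]
G\text{-equivariant 3-2-1-theories} \ar[r,"\text{circle}"] \ar[d,"Z\mapsto Z/G"'] & G\text{-ribbon categories}\ar[d,"\cC\mapsto \cC/G"]\\
\text{3-2-1-theories}\ar[r,"\text{circle}"'] & \text{ribbon categories}
\end{tikzcd}
\]
commutes up to natural equivalence.}
\medskip

The monoidal unit is not assumed to be simple.

The proof in \cite{SW} has three stages. The theory $Z/G$ is obtained by passing through a symmetric monoidal bicategory of 2-vector bundles, spans and spans of spans, and applying a functor out of this bicategory whose construction is the subject of \cite{SWpar}. Next the $G$-ribbon structure of $\cC^Z$ is established piece by piece. For the duals and their compatibility with the twist, this requires a calculus of bimodules and coends and an equivariant version of the rigidity argument of \cite{BDSV}. Finally, the product, braiding and twist of $(Z/G)(\Sone)$ are computed by pull-push operations and compared with the algebraic formulae.

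Our proof needs no bicategory of spans, no bimodules and no equivariant rigidity argument. It rests on three observations.

\begin{enumerate}[label=(\arabic*)]
\item The value of $Z/G$ on a bordism is a limit over the bundles $P$ on it, and so has projections $\pr_P$. If a diffeomorphism $f$ lifts to a bundle map $\tilde f:P\to P'$, then
\[
\pr_{P'}\circ (Z/G)(f)=Z(\tilde f)\circ \pr_P\ .
\]
When $f$ runs through the diffeomorphisms which define the associator, the unitors, the braiding and the twist, this identity becomes the list of axioms of a ribbon functor (Proposition~\ref{prop:compare}). The projections also show directly that $Z/G$ is a field theory (Proposition~\ref{prop:orbifold}).

\item On a connected surface with non-empty boundary, a diffeomorphism has at most one lift with given boundary values. Hence all the axioms of $\cC^Z$ which do not mention duals follow at once from the case $G=1$ (Proposition~\ref{prop:crossed}).

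\item Duals play no role in (1) and (2), so they can be treated last. Every object of $\cC^Z$ is a direct summand of an equivariant one, and it inherits a dual and the ribbon identity from the ordinary theory $Z/G$ (Lemma~\ref{lem:descent}).
\end{enumerate}

From \cite{SW,SWpar} we take only the definitions. The one result on field theories which we quote is the non-equivariant Theorem~\ref{thm:classical}. It provides the lower arrow of the square, so it is needed already for the statement, here as in \cite{SW}. As a supplement, Section~\ref{sec:modular} deduces both parts of the modularity theorem \cite[Theorem~4.33]{SW} from the comparison.

The individual tools are not new. Sums over bundles with prescribed boundary values go back to Freed and Quinn \cite{FQ,Fre}, see \cite{FHLT,Mor,FMP} for extended versions. The bordism bicategory with bundles is used in \cite{MNS}. The relation between crossed braided categories and bundles over surfaces of genus zero is studied in \cite{KP}, and in operadic terms, by lifting braids, in \cite{MW}; observation~(2) is an elementary form of this idea. The induced objects behind~(3) are standard \cite[Section~3]{Kir}, and the equivariantization of a crossed category not yet known to be rigid also appears in the work \cite{Xu} on vertex algebras. Our contribution is the reorganization of the proof around the projections and the reversed order of its steps. For orbifolds defined by defects there is a different comparison theorem \cite{HPRW}, which we do not discuss.

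\paragraph{Conventions.}
Throughout, $G$ is a finite group and a bundle is a principal $G$-bundle. Manifolds are compact and oriented. Diffeomorphisms and isotopies of bordisms respect the orientations and the parametrizations of the boundary. We write $\TwoVect$ for the symmetric monoidal bicategory of 2-vector spaces, i.e.\ of finitely semisimple $\mathbb{C}$-linear categories. Functors between bicategories are weak, and their constraints are omitted from formulae.

\section{Equivariant topological field theories in terms of bundles}

Let $\Cob=\Cob(n,n-1,n-2)$ be the oriented bordism bicategory \cite{SP}, where $n\ge2$. In \cite{SW}, an extended $G$-equivariant topological field theory is a symmetric monoidal functor to $\TwoVect$ on bordisms with maps to $BG$, whose value on a 2-morphism depends only on the homotopy class of the map relative to the boundary. We begin by replacing the maps by bundles.

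\begin{definition}[Bordisms with bundles]
The symmetric monoidal bicategory $\Cob_G$ has the following cells, which are composed by gluing and multiplied by disjoint union.
\begin{enumerate}[label=(\arabic*),start=0]
\item An object is a bundle $Q$ over an object $S$ of $\Cob$.
\item A 1-morphism $P:Q_0\to Q_1$ is a bundle over a bordism $\Sigma:S_0\to S_1$, together with identifications $P|_{S_i}\cong Q_i$.
\item A 2-morphism $R:P\Rightarrow P'$ is a bundle over a bordism with corners $M:\Sigma\Rightarrow\Sigma'$, together with an identification of $R|_{\partial M}$ with the bundle glued from $P$, $P'$ and the $Q_i\times[0,1]$. It is taken up to isomorphism relative to the boundary.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:model}
Pulling back the universal bundle $EG\to BG$ induces an equivalence between symmetric monoidal functors $Z:\Cob_G\to\TwoVect$ and extended $G$-equivariant topological field theories.
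\end{lemma}

\begin{proof}
Let $P$ be a bundle over a manifold $X$. Since $EG$ is contractible, every equivariant map $P|_{\partial X}\to EG$ extends to $P$, uniquely up to equivariant homotopy relative to the boundary. Apply this in dimensions $n-2$, $n-1$ and $n$. It shows that, once homotopic 2-morphisms are identified, pulling back $EG$ is essentially surjective on objects and on 1-morphisms, and bijective on 2-morphisms. A symmetric monoidal functor with these properties is a symmetric monoidal equivalence \cite[Chapter~2]{SP}.
\end{proof}

We fix such a functor $Z$. Two kinds of invertible cells will be used.

Let $P,P':Q_0\to Q_1$ lie over $\Sigma$ and $\Sigma'$. A \emph{lift} of a diffeomorphism $f:\Sigma\to\Sigma'$ is a bundle map $\tilde f:P\to P'$ over $f$ which respects the identifications with $Q_0$ and $Q_1$. We regard $f$ and $\tilde f$ as 2-morphisms by means of their mapping cylinders.

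An isomorphism $v:Q\to Q'$ of bundles over $S$ gives the \emph{cylinder} $C_v:Q\to Q'$. This is $Q\times[0,1]$ with the identifications $\id$ and $v$. We write $v.X=Z(C_v)X$. Gluing $C_v$ to a 1-morphism only changes a boundary identification, up to the canonical lift of the diffeomorphism which absorbs the cylinder into a collar. In particular $C_{v'}\circ C_v\cong C_{v'v}$. These canonical lifts are also omitted from formulae.

\section{The orbifold theory and its projections}

\subsection{Definition of the orbifold theory}

Let $\Gamma$ be an essentially finite groupoid, for instance the groupoid of bundles over a compact manifold. The limit of a functor from $\Gamma$ to a 2-vector space is a finite direct sum of images of averaging idempotents. So it exists, and all linear functors preserve it. For a function $\varphi$ from $\pi_0\Gamma$ to a vector space we put
\[
\int_{x\in\Gamma}\varphi(x)=\sum_{[x]\in\pi_0\Gamma}\frac{\varphi(x)}{|\Aut x|}\ .
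\]
Given a functor $\Gamma\to\Lambda$ of essentially finite groupoids, limits and integrals can be computed \emph{in stages}, first over the homotopy fibers and then over $\Lambda$. For limits this is the composition of Kan extensions, and for integrals it is the orbit-stabilizer formula.

The orbifold theory is defined by prescribing a bundle on the outgoing boundary and summing over its extensions. We write $W=Z/G$ for short.

\begin{definition}[Orbifold theory, after \cite{SW}]\label{def:orbifold}\leavevmode
\begin{enumerate}[label=(\arabic*),start=0]
\item The category $W(S)$ consists of the \emph{parallel sections} $s$. Such a section is a family of objects $s(Q)\in Z(Q)$, one for each bundle $Q$ over $S$, with isomorphisms $\chi_v:v.s(Q)\to s(Q')$ for all $v:Q\to Q'$ such that $\chi_{v'v}=\chi_{v'}\circ v'.\chi_v$. Morphisms are families of morphisms which commute with the $\chi_v$.

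\item Let $\Sigma:S_0\to S_1$ be a bordism and $Q$ a bundle over $S_1$. The objects of the groupoid $\cE(\Sigma,Q)$ are the 1-morphisms $P:Q_0\to Q$ over $\Sigma$, with arbitrary source. Its morphisms are the bundle isomorphisms which respect the identification with $Q$. For $s\in W(S_0)$ abbreviate $Z(P)(s(Q_0))$ to $Z(P)s$. A morphism $P\to P'$ induces an isomorphism $u$ of the sources and identifies $P$ with $P'\circ C_u$. Together with $\chi_u$ it therefore gives a map $Z(P)s\to Z(P')s$. This defines a functor $\cE(\Sigma,Q)\to Z(Q)$, and we set
\[
(W(\Sigma)s)(Q)=\lim_{P\in\cE(\Sigma,Q)}Z(P)s\ ,\qquad \pr_P:(W(\Sigma)s)(Q)\longrightarrow Z(P)s\ .
\]
For $v:Q\to Q'$, gluing with $C_v$ is an equivalence $\cE(\Sigma,Q)\simeq\cE(\Sigma,Q')$. So the formula $\pr_{C_v\circ P}\circ\chi_v=v.\pr_P$ makes $W(\Sigma)s$ a parallel section.

\item Let $M:\Sigma_-\Rightarrow\Sigma$ be a 2-morphism and $P\in\cE(\Sigma,Q)$. Let $\cE(M,P)$ be the groupoid of bundles $R$ over $M$ with an identification $R|_\Sigma\cong P$. Parallel transport extends this identification uniquely over the faces $S_i\times[0,1]$. Thus $R$ is a 2-morphism $R_-\Rightarrow P$, where $R_-=R|_{\Sigma_-}$. We define $W(M)$ by
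\begin{equation}\label{eq:sum}
\pr_P\circ W(M)=\int_{R\in\cE(M,P)}Z(R)\circ\pr_{R_-}\ .
\end{equation}
\end{enumerate}
\end{definition}

The integrand in \eqref{eq:sum} depends only on the class of $R$ because the projections form a cone. A morphism $P\to P'$ identifies $\cE(M,P)$ with $\cE(M,P')$ and intertwines the integrands, and the same is true for gluing with $C_v$. So \eqref{eq:sum} does define a morphism of parallel sections.

\begin{remark}
Under Lemma~\ref{lem:model}, this is \cite[Definition~3.2]{SW} written out, compare \cite[Proposition~3.3]{SW}. There one pulls back to the bundles over $\Sigma$ or $M$, applies $Z$, and pushes forward along the restriction to the outgoing boundary. By definition, the pushforward is the limit, respectively the integral, over the homotopy fibers of this restriction. These fibers are $\cE(\Sigma,Q)$ and $\cE(M,P)$. The constraints are the canonical isomorphisms of limits, which we spell out next.
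\end{remark}

\subsection{Three rules for the projections}

\begin{proposition}\label{prop:orbifold}
Definition~\ref{def:orbifold} gives a symmetric monoidal functor $W:\Cob\to\TwoVect$ which depends functorially on $Z$. Its constraints for composition, disjoint union and identities are determined by
\begin{gather}
\pr_{P'\circ P}=Z(P')(\pr_P)\circ\pr_{P'}\ ,\qquad \pr_{P\sqcup P'}=\pr_P\boxtimes\pr_{P'}\ ,\label{eq:glue}\\
\pr_{C_v}=\chi_v^{-1}\ .\label{eq:cyl}
\end{gather}
For every lift $\tilde f:P\to P'$ of a diffeomorphism $f$,
\begin{equation}\label{eq:lift}
\pr_{P'}\circ W(f)=Z(\tilde f)\circ\pr_P\ .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Objects.} The category $W(S)$ is a finite direct sum of categories $\cV^H$ of equivariant objects, for finite groups $H$ acting on 2-vector spaces $\cV$. Averaging over $H$ shows that $\cV^H$ is semisimple and that each of its objects is a summand of some $\Ind X=\bigoplus_{h\in H}h.X$. So $\cV^H$ is a 2-vector space. The functor
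\[
\cV^H\boxtimes\cV'^{H'}\longrightarrow(\cV\boxtimes\cV')^{H\times H'}
\]
is fully faithful, since the morphism spaces on both sides are the same invariants. Its image contains the induced objects and hence their summands, so it is an equivalence. Therefore $(s\boxtimes s')(Q\sqcup Q')=s(Q)\boxtimes s'(Q')$ defines an equivalence $W(S)\boxtimes W(S')\simeq W(S\sqcup S')$. Also $W(\emptyset)=Z(\emptyset)$.

\emph{1-morphisms.} Since bundles glue, $P\mapsto P'\circ P$ identifies $\cE(\Sigma,Q_1)$ with the homotopy fiber of the restriction $\cE(\Sigma'\circ\Sigma,Q)\to\cE(\Sigma',Q)$ over $P':Q_1\to Q$. Computing the limit in stages gives
\[
(W(\Sigma'\circ\Sigma)s)(Q)\cong\lim_{P'}\,\lim_P\, Z(P')Z(P)s\cong\lim_{P'}\,Z(P')\lim_P\, Z(P)s=(W(\Sigma')W(\Sigma)s)(Q)\ .
\]
This is the first constraint in \eqref{eq:glue}. The second exists because $\cE$ takes disjoint unions to products. The groupoid $\cE(S\times[0,1],Q)$ is contractible, so $\pr_{\id_Q}$ identifies its limit with $s(Q)$. The unique morphism $C_v\to\id_Q$ acts by $\chi_v$, which gives \eqref{eq:cyl}.

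\emph{2-morphisms.} If $M$ is the mapping cylinder of $f$, then $\cE(M,P')$ is contractible and contains the mapping cylinder of $\tilde f$. So \eqref{eq:sum} has a single term, and this is \eqref{eq:lift}. In particular, identities are preserved.

For a vertical composite $M'\circ M$, the homotopy fiber of $\cE(M'\circ M,P)\to\cE(M',P)$ over $R'$ is $\cE(M,R'_-)$. Integrating in stages gives $W(M'\circ M)=W(M')\circ W(M)$.

For a horizontal composite $M'*M$, the identification with $P'\circ P$ already prescribes the bundle on the face $S_1\times[0,1]$ along which we glue. Hence $\cE(M'*M,P'\circ P)\simeq\cE(M',P')\times\cE(M,P)$. By \eqref{eq:glue} and the naturality of $Z(R')$,
\[
\pr_{P'\circ P}\circ\big(W(M')*W(M)\big)=\int_{R'}\int_R\big(Z(R')*Z(R)\big)\circ\pr_{R'_-\circ R_-}=\pr_{P'\circ P}\circ W(M'*M)\ .
\]
In the same way $W(M\sqcup M')=W(M)\boxtimes W(M')$.

\emph{Coherence.} The associator, unitors and symmetry of $\sqcup$ are cylinders, so their groupoids $\cE$ are contractible. We define the corresponding constraints of $W$ at each bundle $Q$ to be those of $Z$. The structural 2-morphisms of $\Cob$ are diffeomorphisms, and those of $\Cob_G$ are their lifts. Now every remaining axiom is an equation between maps into a limit. After composing with a projection, the rules \eqref{eq:glue}--\eqref{eq:lift} turn it into the same axiom for $Z$, precomposed with a projection. So it holds.

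\emph{Functoriality.} A symmetric monoidal transformation $\eta:Z\to Z'$ has components $\eta_Q$ and isomorphisms $\eta_P:\eta_{Q}Z(P)\cong Z'(P)\eta_{Q_0}$. It sends a section $s$ to $Q\mapsto\eta_Qs(Q)$, which is made parallel by the $\eta_{C_v}$. Since $\eta_Q$ preserves limits, there is a unique isomorphism $\eta_\Sigma$ with
\begin{equation}\label{eq:nat}
\pr_P\circ\eta_\Sigma=\eta_P\circ\eta_Q(\pr_P)\ .
\end{equation}
The monoidal structure of $\eta$, and modifications, are applied at each $Q$. After projecting, the axioms are again those for $\eta$, applied termwise in \eqref{eq:sum}.
\end{proof}

\section{The 3-2-1-dimensional case}

From now on $n=3$. Let $D:\emptyset\to\Sone$ be the disk. Let $T:\Sone\sqcup\Sone\to\Sone$ be the pair of pants, drawn as a disk with two holes side by side, the first on the left. There are the usual diffeomorphisms: the associator $\alpha$, the unitors $\lambda$ and $\rho$, the counterclockwise half twist $\beta$ which exchanges the holes, and the Dehn twist $\delta$ of the cylinder. We use the following non-equivariant result.

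\begin{theorem}[\cite{Til,BK} for (a), \cite{BDSV} for (b)]\label{thm:classical}\leavevmode
\begin{enumerate}[label=\normalfont(\alph*)]
\item Up to isotopy, $\alpha,\lambda,\rho,\beta,\delta$ satisfy the pentagon, triangle, hexagon and balancing relations. Hence $W(\Sone)$ is a balanced braided monoidal category for every symmetric monoidal functor $W:\Cob\to\TwoVect$.
\item This category is ribbon: it has duals, and its twist satisfies $\Theta_A^*=\Theta_{A^*}$.
\end{enumerate}
\end{theorem}

\subsection{The crossed structure}

\begin{definition}[Crossed categories and their orbifolds, after \cite{Tur,Kir}]\label{def:crossed}
A \emph{balanced $G$-crossed category} is a 2-vector space $\cC=\bigoplus_{g\in G}\cC_g$ with the following data:
\begin{itemize}
\item a bilinear monoidal structure with $\cC_a\otimes\cC_b\subset\cC_{ab}$ and unit $I\in\cC_1$;
\item a coherent action of $G$ by linear monoidal functors with $h.\cC_g\subset\cC_{hgh^{-1}}$;
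\item natural isomorphisms $c_{X,Y}:X\otimes Y\to a.Y\otimes X$ and $\theta_X:X\to a.X$ for $X\in\cC_a$.
\end{itemize}
With coherence isomorphisms omitted, one requires for $X\in\cC_a$ and $Y\in\cC_b$ that
\begin{align*}
c_{X,Y\otimes V}&=(\id\otimes c_{X,V})(c_{X,Y}\otimes\id)\ , & h.c_{X,Y}&=c_{h.X,h.Y}\ ,\\
c_{X\otimes Y,V}&=(c_{X,b.V}\otimes\id)(\id\otimes c_{Y,V})\ , & h.\theta_X&=\theta_{h.X}\ ,\\
\theta_{X\otimes Y}&=c_{ab.Y,a.X}\,c_{a.X,b.Y}\,(\theta_X\otimes\theta_Y)\ , & \theta_I&=\id\ .
\end{align*}
The category is \emph{$G$-ribbon} if it has duals and $\theta_X^*=\theta_{g.X^*}$ for $X\in\cC_g$. In terms of the evaluation $e:X\otimes X^*\to I$, this condition reads
\begin{equation}\label{eq:ribbon}
(g.e)\circ(\theta_X\otimes\id)=e\circ(\id\otimes\theta_{g.X^*})\ :\ X\otimes g.X^*\longrightarrow I\ .
\end{equation}

The \emph{orbifold category} $\cC/G$ consists of the objects $A=\bigoplus_gA_g$ of $\cC$ with isomorphisms $\chi_h:h.A\to A$ such that $\chi_{hk}=\chi_h\circ h.\chi_k$. Its product is $(A\otimes B,\chi_h\otimes\chi_h)$, with the unit and constraints of $\cC$. Its braiding is $(\chi_a\otimes\id)\circ c$ on $A_a\otimes B$, and its twist $\Theta$ is $\chi_a\circ\theta$ on $A_a$.
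\end{definition}

For $g\in G$ let $Q_g=(\mathbb{R}\times G)/\big((t+1,x)\sim(t,gx)\big)$. This is a bundle over $\Sone=\mathbb{R}/\mathbb{Z}$ with holonomy $g$, and its fiber over the base point $0$ is $G$. Every bundle over the circle is isomorphic to some $Q_g$. The isomorphisms between these standard bundles are the left multiplications $h:Q_g\to Q_{hgh^{-1}}$. If all boundary circles of a 1-morphism carry standard bundles, then every path between their base points has a holonomy in $G$. We compose paths from right to left.

\begin{lemma}\label{lem:lift}
Let $P$ and $P'$ be 1-morphisms over connected surfaces with non-empty boundary. Suppose that they have the same source and target, consisting of standard bundles.
\begin{enumerate}[label=\normalfont(\alph*)]
\item A diffeomorphism which preserves the holonomy of all paths between base points has a lift $P\to P'$.
\item Any two lifts $P\to P'$ of isotopic diffeomorphisms define the same 2-morphism.
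\end{enumerate}
\end{lemma}

\begin{proof}
A bundle map covering a given map of connected manifolds is determined by its value on one fiber. In (a), parallel transport extends the identity maps of the fibers over the base points to a bundle map. On each boundary circle it is the identity on one fiber, and so on all fibers. In (b), lift the isotopy, starting at the first lift. The lifted isotopy is constant on the boundary, so it ends at the second lift. It identifies the two mapping cylinders.
\end{proof}

Parametrize the boundary circles of $T$ counterclockwise from their lowest points. Let $\ell_1,\ell_2$ be the ingoing loops, and let $m_i$ be the straight arc from the base point of $\ell_i$ to the outgoing base point. Then $\pi_1(T)$ is free on $x_i=m_i\ell_im_i^{-1}$, and the outgoing loop is $x_1x_2$. So there is a 1-morphism
\[
T_{a,b}:Q_a\sqcup Q_b\longrightarrow Q_{ab}
\]
over $T$ with trivial holonomy along $m_1$ and $m_2$. Let $D_1:\emptyset\to Q_1$ be the trivial bundle over $D$. The cylinder $C_h$ has holonomy $h$ along its straight arc $m$. As in \cite{SW}, put
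\[
\cC^Z=\bigoplus_{g\in G}Z(Q_g)\ ,\qquad X\otimes Y=Z(T_{a,b})(X\boxtimes Y)\ ,\qquad I=Z(D_1)\mathbb{C}\ ,\qquad h.X=Z(C_h)X\ .
\]
The structure isomorphisms are the values of $Z$ on the following lifts. Here $\kappa$ stands for the diffeomorphisms which absorb or insert cylinders, and $\tau$ is the symmetry of $\sqcup$.
\begin{equation}\label{eq:list}
\begin{array}{lrcl}
\tilde\kappa: & C_h\circ C_k&\longrightarrow& C_{hk}\\[2pt]
\tilde\kappa: & C_h\circ T_{a,b}&\longrightarrow& T_{hah^{-1},hbh^{-1}}\circ(C_h\sqcup C_h)\\[2pt]
\tilde\kappa: & C_h\circ D_1&\longrightarrow& D_1\\[2pt]
\tilde\alpha: & T_{ab,d}\circ(T_{a,b}\sqcup\id)&\longrightarrow& T_{a,bd}\circ(\id\sqcup T_{b,d})\\[2pt]
\tilde\lambda: & T_{1,a}\circ(D_1\sqcup\id)&\longrightarrow&\id_{Q_a}\\[2pt]
\tilde\rho: & T_{a,1}\circ(\id\sqcup D_1)&\longrightarrow&\id_{Q_a}\\[2pt]
\tilde\beta: & T_{a,b}&\longrightarrow& T_{aba^{-1},a}\circ(C_a\sqcup\id)\circ\tau\\[2pt]
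\tilde\delta: & \id_{Q_a}&\longrightarrow& C_a
\end{array}
\end{equation}

\begin{proposition}\label{prop:crossed}
These lifts exist. They make $\cC^Z$ a balanced $G$-crossed category with $c=Z(\tilde\beta)$ and $\theta=Z(\tilde\delta)$.
\end{proposition}

\begin{proof}
On each of these surfaces, the paths between base points are generated by the ingoing loops and the composed arcs leading to the outgoing base point. The ingoing loops are preserved, so by Lemma~\ref{lem:lift}(a) it suffices to compare holonomies along the arcs. The first six diffeomorphisms preserve the arcs up to homotopy. On both sides the holonomies are $hk$ in the first line, $h$ in the second and $1$ in the others. The half twist takes $m_1$ to $m_2$ and $x_1m_2$ to $m_1$, and on both sides the holonomies of these paths are $1$ and $a$. The Dehn twist takes $m\ell$ to $m$, where $\ell$ is the ingoing loop, and both have holonomy $a$.

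Every axiom, including the coherence of the action and of the product, equates two composites of lifts between the same two 1-morphisms over connected surfaces. If we forget the bundles, each $C_h$ becomes an identity, and the axiom becomes the corresponding axiom for $G=1$. This is either a tautology or one of the relations in Theorem~\ref{thm:classical}(a). So the underlying diffeomorphisms are isotopic, and Lemma~\ref{lem:lift}(b) proves the axiom.
\end{proof}

\subsection{The comparison functor}

Let again $W=Z/G$. Restriction to the standard bundles gives a functor
\[
\Phi:W(\Sone)\longrightarrow\cC^Z/G\ ,\qquad s\longmapsto\Big(\bigoplus_{g\in G}s(Q_g),\ (\chi_h)_{h\in G}\Big)\ .
\]
The projections $\pr_{T_{a,b}}$ are the components of a natural map $J:\Phi(s\otimes s')\to\Phi s\otimes\Phi s'$ in $\cC^Z$. The projection $\pr_{D_1}$ gives a map $J_0:\Phi(W(D)\mathbb{C})\to I$.

\begin{proposition}\label{prop:compare}
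The triple $(\Phi,J,J_0)$ is a monoidal equivalence which preserves the braiding and the twist. It is natural in $Z$.
\end{proposition}

\begin{proof}
An object of $\cC^Z/G$ is precisely a parallel section over the full subgroupoid of standard bundles. This subgroupoid meets every isomorphism class, so $\Phi$ is an equivalence.

An object of $\cE(T,Q_g)$ has no non-trivial automorphisms, since $T$ is connected. It is classified by its holonomies $a,b$ along $x_1,x_2$, which are subject only to $ab=g$. So the limit over $\cE(T,Q_g)$ is the product over the $T_{a,b}$ with $ab=g$, and $J$ is invertible. The groupoid $\cE(D,Q_g)$ is contractible for $g=1$ and empty otherwise, so $J_0$ is invertible.

Now apply \eqref{eq:lift} to the last seven lifts in \eqref{eq:list}, and expand the projections by \eqref{eq:glue} and \eqref{eq:cyl}. Line by line, we get
\begin{align*}
(\chi_h^{-1}\otimes\chi_h^{-1})\circ J&=h.J\circ\chi_h^{-1}\ ,\\
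J_0&=h.J_0\circ\chi_h^{-1}\ ,\\
(\id\otimes J)\circ J\circ \Phi W(\alpha)&=Z(\tilde\alpha)\circ(J\otimes\id)\circ J\ ,\\
\Phi W(\lambda)&=Z(\tilde\lambda)\circ(J_0\otimes\id)\circ J\ ,\\
\Phi W(\rho)&=Z(\tilde\rho)\circ(\id\otimes J_0)\circ J\ ,\\
(\chi_a^{-1}\otimes\id)\circ\pr_{T_{aba^{-1},a}}\circ W(\beta)&=c\circ\pr_{T_{a,b}}\ ,\\
\chi_a^{-1}\circ W(\delta)&=\theta\qquad\text{on }s(Q_a)\ .
\end{align*}
The first two lines say that $J$ and $J_0$ are morphisms of $\cC^Z/G$. The next three are the axioms of a monoidal functor. The last two say that this functor carries the braiding to $(\chi_a\otimes\id)\circ c$ and the twist to $\chi_a\circ\theta$.

Finally, let $\eta:Z\to Z'$ be a symmetric monoidal transformation. It induces the functor $\cC^\eta=\bigoplus_g\eta_{Q_g}$, with equivariant structure $\eta_{C_h}$ and monoidal structure $\eta_{T_{a,b}}$, $\eta_{D_1}$. This functor respects all structure isomorphisms because $\eta_P$ is natural for the lifts \eqref{eq:list}. The two functors $\Phi'\circ(\eta/G)$ and $(\cC^\eta/G)\circ\Phi$ both send $s$ to $\bigoplus_g\eta_{Q_g}s(Q_g)$, with the same $\chi_h$. Their monoidal structures agree by \eqref{eq:nat} for $P=T_{a,b}$ and $P=D_1$. So they are equal as monoidal functors. Modifications act on both through their components at the $Q_g$.
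\end{proof}

\subsection{Duals and the main theorem}

\begin{lemma}\label{lem:descent}
Let $\cC$ be a balanced $G$-crossed category. If $\cC/G$ is ribbon, then $\cC$ is $G$-ribbon.
\end{lemma}

\begin{proof}
Let $X\in\cC_g$. The object $A=\bigoplus_{h\in G}h.X$ belongs to $\cC/G$, with $\chi$ permuting the summands. Let $B$ be its dual in $\cC/G$, with evaluation $e:A\otimes B\to I$. The forgetful functor is monoidal, so $B$ is also dual to $A$ in $\cC$. If $p$ is the projection of $A$ onto the summand $X$, then the image $X^*\subset B$ of the idempotent $p^*$ is dual to $X$, with the restriction of $e$ as evaluation. It has degree $g^{-1}$ because $I$ has degree $1$.

On $A_g\otimes g.B_{g^{-1}}$ we have
\[
(g.e)\circ(\theta\otimes\id)=e\circ(\Theta_A\otimes\chi_g)=e\circ(\id\otimes\Theta_B\chi_g)=e\circ(\id\otimes\theta)\ .
\]
The first equality holds because $e$ is equivariant, i.e.\ $g.e=e\circ(\chi_g\otimes\chi_g)$. The second is the ribbon identity of $\cC/G$. The third follows from the naturality of $\theta$:
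\[
\Theta_B\circ\chi_g=\chi_{g^{-1}}\circ\theta\circ\chi_g=\chi_{g^{-1}}\circ g^{-1}.\chi_g\circ\theta=\theta\ .
\]
Restricting to the summand $X\otimes g.X^*$ gives \eqref{eq:ribbon}. For duals on the other side, exchange the tensor factors.
\end{proof}

\begin{theorem}[Schweigert--Woike]\label{thm:main}
Let $G$ be a finite group and $Z$ a 3-2-1-dimensional $G$-equivariant topological field theory. Then $\cC^Z$ is a finitely semisimple $G$-ribbon category, and
\[
\Phi:(Z/G)(\Sone)\longrightarrow\cC^Z/G
\]
is an equivalence of finitely semisimple ribbon categories which is natural in $Z$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:orbifold} and Theorem~\ref{thm:classical}, the category $(Z/G)(\Sone)$ is finitely semisimple and ribbon. By Proposition~\ref{prop:compare}, $\Phi$ is a natural monoidal equivalence which preserves braiding and twist. Like every monoidal equivalence, it preserves duals. So $\cC^Z/G$ is ribbon and $\Phi$ is a ribbon equivalence. By Proposition~\ref{prop:crossed} and Lemma~\ref{lem:descent}, $\cC^Z$ is $G$-ribbon.
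\end{proof}

\subsection{A supplement on modularity}\label{sec:modular}

The proof of the main theorem is complete. We add a consequence which, for a non-simple unit, is obtained in \cite{SW} by a separate geometric argument.

The equivariant Verlinde algebra of a $G$-ribbon category $\cC$ is the sum of the spaces $\Hom(g.X,X)$, where $g,h\in G$ commute and $X$ runs through the simple objects of $\cC_h$. It has an endomorphism $\tilde s$, whose component from $X$ to a simple object $Y\in\cC_g$ is obtained by closing the $X$-strand in the double braiding of $X$ and $Y$. The category is called \emph{$G$-multimodular} if $\tilde s$ is invertible, and \emph{$G$-modular} if in addition $I$ is simple \cite[Definition~4.30]{SW}.

Like \cite{SW}, we use two further results here. The circle category of an ordinary 3-2-1-theory is a finite direct sum of modular categories \cite{BDSV}. A finitely semisimple $G$-ribbon category $\cC$ with simple unit is $G$-modular if and only if $\cC/G$ is modular \cite[Theorem~10.5]{Kir}.

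\begin{corollary}
The category $\cC=\cC^Z$ is $G$-multimodular. In particular, it is $G$-modular if its unit is simple.
\end{corollary}

\begin{proof}
The simple summands $I_i$ of $I$ are orthogonal idempotents for $\otimes$, and $G$ permutes them. Since they have degree $1$, the braiding gives $I_i\otimes X\cong X\otimes I_i$. So $\cC$ is the direct sum of the monoidal categories $\cC^i=I_i\otimes\cC$, and $\cC^i\otimes\cC^j=0$ for $i\ne j$.

If $X\in\cC^i$ is non-zero of degree $g$, then $X\cong X\otimes I_i\cong g.I_i\otimes X$, so $g$ lies in the stabilizer $G_i$ of $i$. Thus $\cC^i$ is a $G_i$-ribbon category with simple unit. An equivariant object is determined by one component in each orbit, so $\cC/G$ is the direct sum of the ribbon categories $\cC^i/G_i$, with one $i$ from each orbit. By Theorem~\ref{thm:main} these are modular, and hence each $\cC^i$ is $G_i$-modular.

Finally, $\Hom(g.X,X)=0$ for $X\in\cC^i$ and $g\notin G_i$. So the Verlinde algebra of $\cC$ is the direct sum of those of the $\cC^i$. Since $\cC^i\otimes\cC^j=0$ for $i\neq j$, the map $\tilde s$ is the direct sum of their invertible maps $\tilde s$.
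\end{proof}

\end{document}
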